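\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\SLE}{\operatorname{SLE}}
\newcommand{\CLE}{\operatorname{CLE}}
\newcommand{\Tr}{\operatorname{Tr}}
\DeclareMathOperator*{\Res}{Res}

\title{Irregular $\SLE_4$ martingales and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Desiraju, Korzhenkova, and Peltola constructed $\SLE_4$ local martingales from isomonodromic systems with double poles. We give a short proof of their theorem, by showing that the drift of the observable is the sum of all the residues of one rational function. Each puncture contributes the residue at its own position, and for $\kappa=4$ the second order It\^o term is the residue at the driving point. The Schwarzian and pre-Schwarzian factors come from a single Grunsky kernel. The same argument gives martingales for poles of every order, a case which their work left open.
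\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Schramm--Loewner evolutions $\SLE_\kappa$ describe the interfaces of critical planar models~\cite{Sch00}, and they are studied largely through their martingale observables. For $\kappa=4$, many such observables arise from isomonodromic deformations of linear ODEs on the Riemann sphere.

Dub\'edat~\cite{Dub19} found this connection for Fuchsian systems, in his work on double dimers and $\CLE_4$. Desiraju, Korzhenkova~\&~Peltola~\cite{DKP26} extended it to systems with double poles, for which the Schwarzian and pre-Schwarzian of the Loewner map enter the observable. We give a simpler proof of their main theorem (Theorem~\ref{thm:main}), in which the drift vanishes by the residue theorem. The proof extends to poles of any order (Theorem~\ref{thm:general}).

\subsection{Schramm--Loewner evolution and the flow of punctures}

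A continuous driving function $Z\colon[0,\infty)\to\bR$ generates the \emph{Loewner flow}
\begin{equation}\label{eq:LE}
\partial_t g_t(z)=v_t(g_t(z)),\qquad g_0(z)=z,\qquad\text{where}\quad v_t(w):=\frac{2}{w-Z_t}.
\end{equation}
For each $z\in\bC\setminus\{Z_0\}$, it runs until $g_t(z)$ meets $Z_t$, and before that time $g_t$ is conformal near~$z$. Chordal $\SLE_\kappa$ in $(\bH,0,\infty)$ is the case $Z=\sqrt\kappa\,B$, with $B$ a standard Brownian motion. We shall need no property of the curve itself. What matters is that the vector field $v_t$, which moves the punctures, is a Cauchy kernel.

\subsection{Isomonodromic deformations and tau-functions}\label{subsec:setup}

Take distinct punctures $\bs\lambda=(\lambda_1,\dots,\lambda_n)\in\bC^n$ and a Lax matrix
\[
A(z)=\sum_{i=1}^n\bigg(\frac{A_{i,0}}{z-\lambda_i}+\frac{A_{i,1}}{(z-\lambda_i)^2}\bigg),\qquad A_{i,k}\in\mathfrak{sl}_2(\bC),
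\]
where $A_{i,1}$ has eigenvalues $\pm s_i\neq0$. As $A$ is a traceless $2\times2$ matrix,
\[
A^2=Q\,\mathbf 1,\qquad Q:=\tfrac12\Tr(A^2).
\]
Near $\lambda_i$, the function $Q$ has a meromorphic square root
\begin{equation}\label{eq:sigma}
\sigma_i=\theta_i+h_i,\qquad \theta_i(z)=\frac{s_i}{(z-\lambda_i)^2}+\frac{\alpha_i}{z-\lambda_i},\qquad h_i\text{ holomorphic}.
\end{equation}
The numbers $\bs s=(s_1,\dots,s_n)$ are the \emph{Birkhoff invariants}, and the $\alpha_i$ are the \emph{exponents of formal monodromy}.

In an \emph{isomonodromic family}~\cite{JMU81,BHH23}, the matrices $A_{i,k}$ depend holomorphically on $(\bs\lambda;\bs s)$, the $\alpha_i$ are constant, and a fundamental solution $Y(z,\bs\lambda;\bs s)$ of $\partial_zY=AY$ satisfies
\begin{equation}\label{eq:IDE}
\partial_{\lambda_i}Y=-\bigg(\frac{A_{i,0}}{z-\lambda_i}+\frac{A_{i,1}}{(z-\lambda_i)^2}\bigg)Y,
\qquad
s_i\,\partial_{s_i}Y=-\frac{A_{i,1}}{z-\lambda_i}\,Y.
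\end{equation}
Its \emph{tau-function} $\tau(\bs\lambda;\bs s)$ is defined, up to a constant factor, by
\begin{equation}\label{eq:tau}
\partial_{\lambda_i}\log\tau=\Res_{z=\lambda_i}Q(z),
\qquad
\partial_{s_i}\log\tau=2\Res_{z=\lambda_i}\frac{\sigma_i(z)}{z-\lambda_i}=2h_i(\lambda_i).
\end{equation}

\begin{remark}
This is the setting of~\cite[Section~2.1]{DKP26}, where $\sigma$ denotes our $-\sigma_i$. By~\eqref{eq:sigma}, we have $\Tr(A_{i,0}A_{i,1})=2\alpha_is_i$, which is the normalization of $\alpha_i$ used in the proof given there. That paper also calls $\pm\alpha_i$ the eigenvalues of $A_{i,0}$. This description is accurate when $A_{i,0}$ and $A_{i,1}$ commute, but not in general.
\end{remark}

\subsection{$\SLE_4$ martingales, isomonodromy, and Ward identities}

The proof in~\cite{DKP26}, which is the only earlier one we know, has four steps. It finds the evolution of $\bs s$ by a confluence of simple poles. It expands $\Tr(A^2)$ and its square root, to express the derivatives of $\log\tau$ through Laurent coefficients. It computes separately the differentials of $Y$, of $\tau$, and of the derivative, pre-Schwarzian, and Schwarzian of $g_t$. Finally, it cancels the resulting terms order by order. The argument below needs neither the confluence, nor the formulas in Laurent coefficients, nor the separate evolutions of the pre-Schwarzian and Schwarzian. One contour integral replaces the cancellations.

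Several of the ideas we use are borrowed. Writing a variation as the residue of a vector field against the stress tensor is the Ward identity of conformal field theory~\cite{BPZ84}. Bauer~\&~Bernard~\cite{BB03} and Kang~\&~Makarov~\cite{KM13} applied it to the Loewner vector field, and its form at irregular singularities appears in~\cite{GT12}. Eynard~\&~Ribault~\cite{ER13} identified $A^2$ with the stress tensor for Fuchsian systems. In that case Novikov~\cite{Nov09}, extending work of Suleimanov, derived the Belavin--Polyakov--Zamolodchikov (BPZ) equation from the Schlesinger system. Eynard~\&~Garcia-Failde~\cite[Appendix~A]{EG19} obtained a related PDE for more general isomonodromic systems. The splitting~\eqref{eq:sigma} of the eigenvalue into Birkhoff invariants and Hamiltonians is taken from Bertola, Harnad~\&~Hurtubise~\cite{BHH23}. Lastly, identity~\eqref{eq:Hadamard} below is the holomorphic form of the variation of the Green's function that underlies the coupling of $\SLE_4$ with the free field~\cite{SS13}.

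Our proofs invoke none of these results. They use only the defining equations, It\^o's formula, and the residue theorem.

\subsection{Summary of main results}

\subsubsection{Martingales with double poles}

The Loewner flow carries the punctures to $\Lambda^i_t=g_t(\lambda_i)$ and the Birkhoff invariants to $S^i_t=g_t'(\lambda_i)s_i$ (see Section~\ref{subsec:double}). We start from a point $(Z_0,\bs\lambda;\bs s)$ near which $A$, $Y$, and $\log\tau$ are holomorphic, and continue all multivalued functions along the path $(Z_t,\bs\Lambda_t;\bs S_t)$. Processes are considered on the whole interval $[0,T)$ on which this continuation exists; in particular, $\Lambda^i_t\neq Z_t$ for $t<T$. Write $\mathscr A(g)=g''/g'$ and $\mathscr S(g)=\mathscr A(g)'-\frac12\mathscr A(g)^2$.

\begin{thm}[{\cite[Theorem~1.2]{DKP26}}]\label{thm:main}
Let $Z=2B$, and set $F_t:=\prod_{i=1}^nF^i_t$, where
\begin{equation}\label{eq:F}
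F^i_t:=g_t'(\lambda_i)^{\alpha_i^2}\exp\Big(\frac{s_i^2}{6}\,\mathscr S(g_t)(\lambda_i)+s_i\alpha_i\,\mathscr A(g_t)(\lambda_i)\Big).
\end{equation}
Then
\begin{equation}\label{eq:Fint}
F_t=\exp\bigg(-2\sum_{i=1}^n\int_0^t\Big(\frac{\alpha_i}{Z_r-\Lambda^i_r}+\frac{S^i_r}{(Z_r-\Lambda^i_r)^2}\Big)^2\ud r\bigg),
\end{equation}
and the matrix-valued process
\begin{equation}\label{eq:M}
M_t:=F_t\,\tau(\bs\Lambda_t;\bs S_t)\,Y(Z_t,\bs\Lambda_t;\bs S_t)
\end{equation}
is a local martingale in the filtration of $B$.
\end{thm}

The proof consists of two short lemmas in Section~\ref{subsec:double} and the residue argument in Section~\ref{subsec:mgle}. The rest of the paper is not needed for it.

\subsubsection{Martingales with poles of any order}

At a pole of order $r_i+1$, there are Birkhoff invariants $s_{i,1},\dots,s_{i,r_i}$, and we put $s_{i,0}=\alpha_i$. Define a linear functional, built from the initial data, and the \emph{Grunsky kernel} of $g_t$ by
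\begin{equation}\label{eq:PK}
P_if:=\sum_{k=0}^{r_i}s_{i,k}\,\frac{f^{(k)}(\lambda_i)}{k!},
\qquad
K_t(a,b):=\log\frac{g_t(a)-g_t(b)}{a-b}.
\end{equation}
The kernel is holomorphic near $(\lambda_i,\lambda_i)$, and we take the branch that is continuous in $t$ with $K_0=0$. We write $P_i\otimes P_i$ for $P_i$ applied in both variables.

\begin{thm}\label{thm:general}
Consider an isomonodromic family with poles of arbitrary orders, as in Section~\ref{subsec:general}. Let $Z=2B$, and set
\begin{equation}\label{eq:SFgen}
S^{i,k}_t:=P_i\big((g_t-\Lambda^i_t)^k\big),\qquad F^i_t:=\exp\big((P_i\otimes P_i)K_t\big).
\end{equation}
Then the process~\eqref{eq:M}, with $F_t=\prod_iF^i_t$, is a local martingale.
\end{thm}

This determines the covariance factor asked for in~\cite[Section~3.4]{DKP26}. The higher Schwarzians anticipated there are the Taylor coefficients of $K_t$.

\section{Loewner evolution of Birkhoff invariants and Ward identities}

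This section is deterministic, and $Z$ may be any continuous driving function. We write $A_t$, $Q_t$, and $\theta_{i,t}$ for the functions $A$, $Q$, and $\theta_i$ with parameters $(\bs\Lambda_t;\bs S_t)$.

\subsection{Double poles}\label{subsec:double}

Under a change of the variable $z$, the Lax matrix transforms as a one-form, and hence so does its eigenvalue. In the coordinate $w=g_t(z)$, the form $\sigma_i(z)\ud z$ has a double pole at $\Lambda^i_t$, with residue $\alpha_i$ and leading coefficient $g_t'(\lambda_i)s_i$. The evolution induced on the Birkhoff invariant is therefore $S^i_t=g_t'(\lambda_i)s_i$. This agrees with the definition by confluence in~\cite{DKP26}, which is the derivative of $g_t(\lambda_i+\epsilon s_i)$ at $\epsilon=0$.

By~\eqref{eq:LE}, we have $\partial_t\Lambda^i_t=v_t(\Lambda^i_t)$ and $\partial_tS^i_t=v_t'(\Lambda^i_t)S^i_t$. Thus every holomorphic function $f$ of the parameters satisfies
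\begin{equation}\label{eq:flow}
\partial_tf(\bs\Lambda_t;\bs S_t)=\sum_{i=1}^n(\delta^i_{v_t}f)(\bs\Lambda_t;\bs S_t),
\end{equation}
where $\delta^i_v:=v(\lambda_i)\,\partial_{\lambda_i}+v'(\lambda_i)\,s_i\,\partial_{s_i}$. The next two lemmas express the variations of the three factors of $M$ as residues.

\begin{lem}[Ward identities]\label{lem:Ward}
If $v$ is holomorphic near $\lambda_i$ and $z$ is not a puncture, then
\[
\delta^i_vY(z)=\bigg(\Res_{w=\lambda_i}\frac{v(w)A(w)}{w-z}\bigg)Y(z),
\qquad
\delta^i_v\log\tau=\Res_{\lambda_i}\,v\,(Q-\theta_i^2).
\]
\end{lem}

\begin{proof}
Both $A$ and $Q-\theta_i^2=h_i(2\theta_i+h_i)$ have at most a double pole at $\lambda_i$. Each side therefore depends only on $v(\lambda_i)$ and $v'(\lambda_i)$, and linearly, so we may take $v=1$ or $v=w-\lambda_i$. For these two choices, the claims are the defining equations~\eqref{eq:IDE} and~\eqref{eq:tau}. For $Y$, this is because
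\begin{equation}\label{eq:Cauchy}
\Res_{w=\lambda_i}\frac{(w-\lambda_i)^{-k}}{w-z}=-(z-\lambda_i)^{-k},\qquad k\geq1.
\end{equation}
For $\tau$, it is because $\theta_i^2$ has no residue, while $(w-\lambda_i)h_i(2\theta_i+h_i)$ has residue $2s_ih_i(\lambda_i)$.
\end{proof}

\begin{lem}[Covariance factor]\label{lem:F}
We have
\[
\partial_t\log F^i_t=-2\,\theta_{i,t}(Z_t)^2=\Res_{\Lambda^i_t}\,v_t\,\theta_{i,t}^2 .
\]
\end{lem}

\begin{proof}
In the present case, \eqref{eq:PK} reads $P_if=\alpha_if(\lambda_i)+s_if'(\lambda_i)$. Writing $g_t(\lambda_i+x)=\Lambda^i_t+g_t'(\lambda_i)(x+c_2x^2+c_3x^3+\cdots)$, we get
\[
K_t(\lambda_i+x,\lambda_i+y)=\log g_t'(\lambda_i)+\log\big(1+c_2(x+y)+c_3(x^2+xy+y^2)+\cdots\big).
\]
The coefficients of $x$ and of $y$ equal $c_2=\frac12\mathscr A(g_t)(\lambda_i)$, and that of $xy$ equals $c_3-c_2^2=\frac16\mathscr S(g_t)(\lambda_i)$. So~\eqref{eq:F} says that $\log F^i_t=(P_i\otimes P_i)K_t$.

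By~\eqref{eq:LE}, the time derivative of the kernel factorizes:
\begin{equation}\label{eq:Hadamard}
\partial_tK_t(a,b)=\frac{v_t(g_t(a))-v_t(g_t(b))}{g_t(a)-g_t(b)}=-\frac{2}{(Z_t-g_t(a))(Z_t-g_t(b))}.
\end{equation}
Since $P_i\big(1/(Z_t-g_t)\big)=\theta_{i,t}(Z_t)$, applying $P_i\otimes P_i$ gives the first equality. The second holds because the residues of $v_t\theta_{i,t}^2$ at its only poles, $\Lambda^i_t$ and $Z_t$, sum to zero.
\end{proof}

\subsection{General pole structure}\label{subsec:general}

Now let $A(z)=\sum_{i=1}^n\sum_{k=0}^{r_i}A_{i,k}(z-\lambda_i)^{-k-1}$, with $A_{i,k}\in\mathfrak{sl}_2(\bC)$ and $r_i\geq0$. We write $u=z-\lambda_i$, and $[f]_i$ for the principal part of $f$ at $\lambda_i$. If $r_i\geq1$, we assume that $A_{i,r_i}$ has non-zero eigenvalues. Then $Q$ again has a local meromorphic square root $\sigma_i=\theta_i+h_i$, where
\[
\theta_i=[\sigma_i]_i=\sum_{k=0}^{r_i}s_{i,k}\,u^{-k-1},\qquad s_{i,0}=\alpha_i .
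\]
If $r_i=0$, we put $\theta_i=\alpha_i/u$, where $\pm\alpha_i$ are the eigenvalues of $A_{i,0}$ (possibly zero). An isomonodromic family and its tau-function are defined by the equations of~\cite{JMU81}, in the spectral form of~\cite{BHH23}: the $\alpha_i$ are constant, $\partial_zY=AY$, and for $1\leq k\leq r_i$,
\begin{equation}\label{eq:IDEgen}
\begin{aligned}
\partial_{\lambda_i}Y&=-[A]_i\,Y, &\qquad k\,\partial_{s_{i,k}}Y&=-\big[u^{-k}A/\sigma_i\big]_i\,Y,\\
\partial_{\lambda_i}\log\tau&=\Res_{\lambda_i}Q, & k\,\partial_{s_{i,k}}\log\tau&=2\Res_{\lambda_i}u^{-k}\sigma_i .
\end{aligned}
\end{equation}
For $r_i=1$, these are~\eqref{eq:IDE} and~\eqref{eq:tau}. Given $v$ holomorphic near $\lambda_i$, define
\[
\delta^i_v:=v(\lambda_i)\,\partial_{\lambda_i}+\sum_{k=1}^{r_i}k\,b_k\,\partial_{s_{i,k}},
\qquad\text{where}\quad
\big[(v-v(\lambda_i))\,\theta_i\big]_i=\sum_{k=1}^{r_i}b_k\,u^{-k}.
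\]

\begin{lem}\label{lem:general}
With $S^{i,k}_t$ and $F^i_t$ as in~\eqref{eq:SFgen}, equation~\eqref{eq:flow} and Lemmas~\ref{lem:Ward} and~\ref{lem:F} hold for poles of every order.
\end{lem}

\begin{proof}
We have $S^{i,0}_t=\alpha_i$, and $P_i$ annihilates $(g_t-\Lambda^i_t)^k$ for $k>r_i$. Taylor expansion therefore gives, for every $f$ holomorphic near $\Lambda^i_t$,
\begin{equation}\label{eq:push}
P_i(f\circ g_t)=\Res_{\Lambda^i_t}f\,\theta_{i,t}.
\end{equation}
Differentiating the definition of $S^{i,k}_t$ and using~\eqref{eq:push}, we find
\begin{equation}\label{eq:Sdot}
\partial_tS^{i,k}_t=k\Res_{w=\Lambda^i_t}(w-\Lambda^i_t)^{k-1}\big(v_t(w)-v_t(\Lambda^i_t)\big)\,\theta_{i,t}(w),
\end{equation}
which proves~\eqref{eq:flow}. By~\eqref{eq:Cauchy} and~\eqref{eq:push}, we still have $P_i\big(1/(Z_t-g_t)\big)=\theta_{i,t}(Z_t)$. So Lemma~\ref{lem:F} follows from~\eqref{eq:Hadamard} as before.

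By~\eqref{eq:Cauchy}, the first identity of Lemma~\ref{lem:Ward} says that $\delta^i_vY=-[vA]_i\,Y$. For $v=1$, both identities are contained in~\eqref{eq:IDEgen}, as $\theta_i^2$ has no residue. By linearity, we may now assume that $v(\lambda_i)=0$. If $r_i=0$, all sides vanish, since $A$ and $Q-\theta_i^2$ have at most simple poles. If $r_i\geq1$, then~\eqref{eq:IDEgen} gives
\begin{align*}
\delta^i_vY&=-\big[\,[v\theta_i]_i\,A/\sigma_i\big]_i\,Y=-[vA]_i\,Y,\\
\delta^i_v\log\tau&=2\Res_{\lambda_i}\,[v\theta_i]_i\,\sigma_i=2\Res_{\lambda_i}\,v\theta_ih_i=\Res_{\lambda_i}\,v\,(Q-\theta_i^2).
\end{align*}
The first line uses that $A/\sigma_i$ and $[v\theta_i]_i-v\sigma_i$ are holomorphic at $\lambda_i$. The second uses that the product $[v\theta_i]_i\,\theta_i$ of two principal parts has no residue, and that $h_i$ is holomorphic.
\end{proof}

\begin{remark}
Expanding $v_t$ at $\Lambda^i_t$ turns~\eqref{eq:Sdot} into
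\[
\partial_tS^{i,k}_t=-2k\sum_{l=k}^{r_i}\frac{S^{i,l}_t}{(Z_t-\Lambda^i_t)^{\,l-k+2}} .
\]
For the leading invariant, $k=r_i$, this is the evolution in~\cite[Theorem~1.1]{DKP26}. The lower invariants also receive contributions from the higher ones, and Theorem~\ref{thm:general} refers to this triangular evolution.
\end{remark}

\section{Irregular $\SLE_4$ martingales}

\subsection{Martingale observables with double poles}\label{subsec:mgle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $F_0=1$, formula~\eqref{eq:Fint} follows by integrating Lemma~\ref{lem:F}. For the martingale property, consider the matrix-valued rational function
\[
R_t(w):=\frac{2}{w-Z_t}\bigg(Q_t(w)\,\mathbf 1+\frac{A_t(w)}{w-Z_t}\bigg).
\]
It is $O(w^{-3})$ at infinity, so its residues at $Z_t,\Lambda^1_t,\dots,\Lambda^n_t$ sum to zero.

The processes $F$, $\bs\Lambda$, and $\bs S$ are $C^1$ in time, and $\ud\langle Z\rangle_t=4\ud t$. By It\^o's formula and~\eqref{eq:flow},
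\[
\ud M_t=F_t\tau\,\partial_zY\ud Z_t+\bigg(2F_t\tau\,\partial_z^2Y+\sum_{i=1}^nF_t\big(\partial_t\log F^i_t+\delta^i_{v_t}\big)(\tau Y)\bigg)\ud t,
\]
with all functions evaluated at $(Z_t,\bs\Lambda_t;\bs S_t)$. By Lemmas~\ref{lem:Ward} and~\ref{lem:F}, the $i$th summand is $(\Res_{\Lambda^i_t}R_t)\,M_t$. Since $\partial_z^2Y=(A'+A^2)Y=(A'+Q\mathbf 1)Y$, the second order term is
\[
2\big(A_t'(Z_t)+Q_t(Z_t)\mathbf 1\big)M_t=\big(\Res\nolimits_{Z_t}R_t\big)\,M_t .
\]
The drift is thus the sum of all the residues of $R_t$, times $M_t$, and so it vanishes. We are left with $\ud M_t=2A_t(Z_t)M_t\ud B_t$. The integrand is continuous and adapted on $[0,T)$, so $M$ is a local martingale.
\end{proof}

For $Z=\sqrt\kappa\,B$, the residue at $Z_t$ would be counted $\kappa/4$ times, which explains the role of $\kappa=4$. A force point simply adds one more pole, as the following proof of~\cite[Theorem~3.2]{DKP26} shows. The process $\SLE_4(-2)$ with force point $\xi\in\bR\setminus\{0\}$ is given by $\Xi_t=g_t(\xi)$ and $\ud Z_t=2\ud B_t+v_t(\Xi_t)\ud t$, until $Z$ meets $\Xi$.

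\begin{cor}\label{cor:rho}
For $\SLE_4(-2)$, the process
\[
F_t\,\tau(\bs\Lambda_t;\bs S_t)\,Y^{-1}(\Xi_t,\bs\Lambda_t;\bs S_t)\,Y(Z_t,\bs\Lambda_t;\bs S_t)
\]
is a local martingale for as long as it is defined, and hence so is its trace.
\end{cor}

\begin{proof}
Add the term $-v_t(w)A_t(w)/(w-\Xi_t)$ to $R_t(w)$. By Lemma~\ref{lem:Ward}, its residues at the punctures give their effect on $Y^{-1}(\Xi_t)$. Its residue at $\Xi_t$ is $-v_t(\Xi_t)A_t(\Xi_t)$, which accounts for the motion of $\Xi$. Its residue at $Z_t$ is $v_t(\Xi_t)A_t(Z_t)$, which accounts for the drift of $Z$. The total drift is thus $F_t\tau\,Y^{-1}(\Xi_t)\,C_t\,Y(Z_t)$, where $C_t=0$ is the sum of all the residues of the new function.
\end{proof}

\subsection{Confluent BPZ equations}

We also recover the differential equation of~\cite[Theorem~1.3]{DKP26}.

\begin{cor}
Let $\mathscr Z(z,\bs\lambda;\bs s)$, with $z$ real, be a $C^2$ function that is holomorphic in $(\bs\lambda;\bs s)$. For $Z=Z_0+2B$, the process $F_t\,\mathscr Z(Z_t,\bs\Lambda_t;\bs S_t)$ is a local martingale from every initial point if and only if
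\begin{equation}\label{eq:BPZ}
\bigg[\partial_z^2-\sum_{i=1}^n\Big(\frac{1}{z-\lambda_i}\,\partial_{\lambda_i}+\frac{s_i}{(z-\lambda_i)^2}\,\partial_{s_i}+\theta_i(z)^2\Big)\bigg]\mathscr Z=0 .
\end{equation}
In particular, every entry of $\tau Y$ solves~\eqref{eq:BPZ}.
\end{cor}

\begin{proof}
By It\^o's formula, \eqref{eq:flow}, and Lemma~\ref{lem:F}, the drift is $2F_t$ times the left side of~\eqref{eq:BPZ}, evaluated along the process. So~\eqref{eq:BPZ} is sufficient. The drift is continuous in $t$, so for a local martingale it vanishes at $t=0$, which gives necessity. The last claim follows because the proof of Theorem~\ref{thm:main} did not use $Z_0=0$.
\end{proof}

Equation~\eqref{eq:BPZ} persists under analytic continuation. Hence $M$ remains a local martingale wherever the product $\tau Y$ extends holomorphically, even if $Y$ alone has a pole there.

\subsection{Martingales with general pole structure}

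\begin{proof}[Proof of Theorem~\ref{thm:general}]
The proof of Theorem~\ref{thm:main} used the orders of the poles only through~\eqref{eq:flow} and Lemmas~\ref{lem:Ward} and~\ref{lem:F}. By Lemma~\ref{lem:general}, these hold in general. The function $R_t$ is still rational and $O(w^{-3})$ at infinity, so again $\ud M_t=2A_t(Z_t)M_t\ud B_t$.
\end{proof}

For the same reason, Corollary~\ref{cor:rho} holds for poles of every order.

\begin{thebibliography}{BHH23}

\bibitem[BB03]{BB03}
M.~Bauer and D.~Bernard.
Conformal field theories of stochastic Loewner evolutions.
\emph{Comm. Math. Phys.}, 239(3):493--521, 2003.

\bibitem[BHH23]{BHH23}
M.~Bertola, J.~Harnad, and J.~Hurtubise.
Hamiltonian structure of rational isomonodromic deformation systems.
\emph{J. Math. Phys.}, 64(8):083502, 2023.

\bibitem[BPZ84]{BPZ84}
A.~A. Belavin, A.~M. Polyakov, and A.~B. Zamolodchikov.
Infinite conformal symmetry in two-dimensional quantum field theory.
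\emph{Nucl. Phys. B}, 241(2):333--380, 1984.

\bibitem[DKP26]{DKP26}
H.~Desiraju, A.~Korzhenkova, and E.~Peltola.
Irregular $\SLE_4$ martingales and isomonodromic deformations.
Preprint, arXiv:2605.13802, 2026.

\bibitem[Dub19]{Dub19}
J.~Dub\'edat.
Double dimers, conformal loop ensembles and isomonodromic deformations.
\emph{J. Eur. Math. Soc.}, 21(1):1--54, 2019.

\bibitem[EG19]{EG19}
B.~Eynard and E.~Garcia-Failde.
From topological recursion to wave functions and PDEs quantizing hyperelliptic curves.
arXiv:1911.07795, 2019.

\bibitem[ER13]{ER13}
B.~Eynard and S.~Ribault.
Lax matrix solution of $c=1$ conformal field theory.
arXiv:1307.4865, 2013.

\bibitem[GT12]{GT12}
D.~Gaiotto and J.~Teschner.
Irregular singularities in Liouville theory and Argyres--Douglas type gauge theories.
\emph{JHEP}, 12:050, 2012.

\bibitem[JMU81]{JMU81}
M.~Jimbo, T.~Miwa, and K.~Ueno.
Monodromy preserving deformation of linear ordinary differential equations with rational coefficients.~I.
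\emph{Phys. D}, 2(2):306--352, 1981.

\bibitem[KM13]{KM13}
N.-G. Kang and N.~Makarov.
Gaussian free field and conformal field theory.
\emph{Ast\'erisque}, 353, 2013.

\bibitem[Nov09]{Nov09}
D.~P. Novikov.
The $2\times2$ matrix Schlesinger system and the Belavin--Polyakov--Zamolodchikov system.
\emph{Theoret. and Math. Phys.}, 161(2):1485--1496, 2009.

\bibitem[Sch00]{Sch00}
O.~Schramm.
Scaling limits of loop-erased random walks and uniform spanning trees.
\emph{Israel J. Math.}, 118(1):221--288, 2000.

\bibitem[SS13]{SS13}
O.~Schramm and S.~Sheffield.
A contour line of the continuum Gaussian free field.
\emph{Probab. Theory Related Fields}, 157(1--2):47--80, 2013.

\end{thebibliography}

\end{document}
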